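\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mre}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}[2]{\langle #1 \rangle_{#2}}

\begin{document}

\title[Sets of divergence and multi-parametric capacity]{The sets of divergence of multiple Fourier series in Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
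We prove that a subset of the $n$-torus is the exact set of Pringsheim divergence of a function in the Dirichlet space of the polydisc if and only if it is a $G_{\delta\sigma}$-set of zero multi-parametric logarithmic capacity. The points of unbounded divergence can be prescribed at the same time, as an arbitrary $G_\delta$-subset. The same description holds for radial limits and for strong differentiation of the integral. With the corresponding product capacity, it extends to two-sided series with weights $\prod (1+|\alpha_j|)^{s_j}$ for all $s\in(0,1]^n$. For the weighted Dirichlet spaces of the polydisc, it holds precisely when $\sum(1-s_j)<1$.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the set of points at which a multiple Fourier series
$$f(\theta)\sim\sum_{\alpha\in\mathbb{Z}^n}a_\alpha e^{i(\alpha,\theta)},\quad \theta\in\T^n=(\mathbb{R}/2\pi\mathbb{Z})^n,$$
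fails to converge. Its \textit{rectangular partial sums} are
$$S_Nf(\theta)=\sum_{|\alpha_j|<N_j}a_\alpha e^{i(\alpha,\theta)},\quad N\in(\mathbb{Z}_{\geq1})^n,$$
and those with $N_1=\cdots=N_n$ are its \textit{square partial sums}. We write $N\to\infty$ for $\min_jN_j\to\infty$. As in \cite{Perfekt}, the series \textit{converges in the sense of Pringsheim} at $\theta$ if $S_Nf(\theta)$ is bounded in $N$ and has a limit as $N\to\infty$.

For $n=1$, an $L^2$ series converges almost everywhere \cite{Carleson}, while for $n=2$ the rectangular sums of a continuous function may diverge everywhere \cite{Feff}. Under smoothness assumptions, exceptional sets are measured by capacities. In one variable this goes back to Beurling \cite{Beurling} and to Salem and Zygmund \cite{SalemZygmund}. In several variables, Perfekt \cite{Perfekt} proved that every series in the Dirichlet space $\cD(\D^n)$ converges in the sense of Pringsheim outside a set of zero multi-parametric logarithmic capacity. He also showed that every \textit{compact} set of capacity zero is \textit{contained} in the set of divergence of such a series. The associated potential theory has been developed in connection with the Carleson measures of $\cD(\D^n)$, which were characterized for $n=2$ in \cite{AMPS}, for $n=3$ in \cite{MPVZ}, and recently for all $n$ in \cite{PP}.

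These results do not tell us which sets actually are sets of divergence. Answers to questions of this kind include Zahorski's description of the non-differentiability sets of Lipschitz functions on the line \cite{Zahorski}, and Kolesnikov's theorem that the sets where a bounded analytic function in the disc has no radial limit are the $G_{\delta\sigma}$-sets of measure zero \cite{Kolesnikov}. See also Karagulyan \cite{Karagulyan} for operators with the localization property, and Danielyan and Totik \cite{DanTotik} for a one-variable result involving $G_\delta$-sets of zero logarithmic capacity. We shall give the answer for $\cD(\D^n)$.

We need some notation. For $s\in(0,1]^n$, let $\cW_s$ be the space of series with
$$\|f\|_s^2=\sum_{\alpha\in\mathbb{Z}^n}(1+|\alpha_1|)^{s_1}\cdots(1+|\alpha_n|)^{s_n}|a_\alpha|^2<\infty.$$
The weighted Dirichlet space $\cD_s(\D^n)$ consists of those $f\in\cW_s$ whose coefficients are supported in $\mathbb{N}^n$, $\mathbb{N}=\{0,1,\ldots\}$. The corresponding outer capacity is
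$$C_s(E)=\inf\left\{\|g\|_{L^2(\T^n)}^2\,:\,g\geq0,\ Bg\geq1\textrm{ on }E\right\},$$
where, with $dy$ denoting normalized Lebesgue measure,
$$Bg(\theta)=\int_{\T^n}\prod_{j=1}^n|e^{i\theta_j}-e^{iy_j}|^{s_j/2-1}g(y)\,dy.$$
For $s=(1,\ldots,1)$ we obtain the space $\cD(\D^n)$ and the capacity $C$ of \cite{Perfekt}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $E\subset\T^n$. There is an $f\in\cD(\D^n)$ whose Fourier series diverges in the sense of Pringsheim at every point of $E$, and converges at every other point, if and only if $E$ is a $G_{\delta\sigma}$-set and $C(E)=0$. In that case $f$ can be chosen so that its rectangular partial sums are uniformly bounded on $\T^n$, and so that already its square partial sums diverge on $E$.
\end{theorem}

We will prove a more precise statement, for all $s$ and for each of the three summation methods studied in \cite{Perfekt}. For $N\in[1,\infty)^n$, let $P_Nf(\theta)$ be the iterated Poisson integral of $f$ with radii $r_j=1-1/N_j$, and let $A_Nf(\theta)$ be the mean of $f$ over the rectangle with center $\theta$ and side lengths $2\pi/N_j$. Throughout, $T$ stands for any one of $S$, $P$, and $A$. Let
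\begin{align*}
U_T(f)&=\{\theta\,:\,\sup\nolimits_N|T_Nf(\theta)|=\infty\},\\
E_T(f)&=U_T(f)\cup\{\theta\,:\,T_Nf(\theta)\textrm{ has no finite limit as }N\to\infty\}.
\end{align*}
Theorem~\ref{thm:main} is contained in the next two theorems.

\begin{theorem}\label{thm:conv}
If $s\in(0,1]^n$ and $f\in\cW_s$, then $U_T(f)$ is a $G_\delta$-set, $E_T(f)$ is a $G_{\delta\sigma}$-set, and $C_s(E_T(f))=0$.
\end{theorem}

\begin{theorem}\label{thm:converse}
Let $s\in(0,1]^n$ and $U\subset E\subset\T^n$, where $U$ is a $G_\delta$-set, $E$ is a $G_{\delta\sigma}$-set, and $C_s(E)=0$. Then there is an $f\in\cW_s$ such that
$$U_T(f)=U,\quad E_T(f)=E,\qquad T=S,P,A.$$
The means with $N_1=\cdots=N_n$ diverge on $E$ and are unbounded on $U$. If $U=\emptyset$, then $\sup_{N,\theta}|T_Nf(\theta)|<\infty$. We may take $f\in\cD_s(\D^n)$ provided that
\begin{equation}\label{eq:range}
\sum_{j=1}^n(1-s_j)<1.
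\end{equation}
\end{theorem}

Condition \eqref{eq:range} ensures that the reproducing kernel of $\cD_s(\D^n)$, for an equivalent norm, has real part comparable to its modulus. A restriction on $s$ appears for the same reason in \cite[Section~2]{MPVZ}. For our problem the condition turns out to be necessary.

\begin{theorem}\label{thm:fail}
If $s\in(0,1]^n$ and $\sum_j(1-s_j)\geq1$, then there are a compact set $E$ with $C_s(E)=0$ and a probability measure $\sigma$ on $E$ such that
$$\int_E\sup_N|S_Nf|^2\,d\sigma\lesssim\|f\|_s^2,\quad f\in\cD_s(\D^n).$$
In particular, every $f\in\cD_s(\D^n)$ converges in the sense of Pringsheim at $\sigma$-almost every point of $E$.
\end{theorem}

Thus $C_s$ describes the sets of divergence of $\cD_s(\D^n)$ exactly in the range \eqref{eq:range}. We do not offer a substitute for $C_s$ outside this range.

Most of the work goes into Theorem~\ref{thm:converse}. A function that tends to infinity on $E$, as in \cite{Perfekt}, is not enough, since unbounded divergence always occurs on a $G_\delta$-set. We need bounded functions of small norm which are close to $1$ on $E$. For $n=1$ these are supplied by equilibrium potentials, but for $n\geq2$ such potentials obey no boundedness principle \cite{AMPS}. We show that a suitable potential $F$ can nevertheless be truncated, in the sense that $\|F/(R+F)\|_s\lesssim1/R$. This is a multi-parameter counterpart of the smooth truncation of potentials of Maz'ya and Adams, see \cite[Ch.~3.3]{Hedberg}. Its proof uses Lyons' percolation model for capacity \cite{Lyons} and an $L^m$ version of an argument of Fitzsimmons and Salisbury \cite{FitzSal,Salisbury}. A second obstacle is the failure of localization. We do not localize the potentials at all. Instead, we use the truncations to form a partition of unity indexed by the size of $F$, and attach one small bump to each of its terms.

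\section{Preliminaries}\label{sec:prelim}
For $t\in\T$, $|t|\in[0,\pi]$ is the distance to $0$, and on $\T^n$ we use $|\theta|=\max_j|\theta_j|$. An arc $I$ has length $|I|$, and $3I$ is the concentric arc of length $\min(3|I|,2\pi)$. A rectangle is a product of closed arcs, and a coordinate circle is obtained by fixing all variables but one. We write $\av{f}{Q}$ for the mean of $f$ over a rectangle, or over an arc of a coordinate circle, and
$$\cM f(x)=\sup\{\av{|f|}{Q}\,:\,Q\ni x\textrm{ a rectangle}\}.$$
Measures are finite and positive, and $|\mu|$ is the total mass of $\mu$. Implied constants may always depend on $n$ and $s$. We put
$$d_j=1-s_j,\qquad\gamma=\min(1/2,s_1,\ldots,s_n).$$

\subsection{Multi-parametric capacity}
Let
$$b_j(t)=3+\sum_{m=1}^\infty m^{-s_j/2}\cos mt.$$
This function is continuous for $t\neq0$, and $b_j(t)\approx|t|^{s_j/2-1}$ \cite[Ch.~V.1--V.2]{Zygmund}. Its partial sums are uniformly $O(|t|^{s_j/2-1})$, as one sees by summing by parts over $m>1/|t|$. Changing $C_s$ only up to constants, we let $B$ from now on be convolution with $\prod_jb_j(\theta_j)$. Then $B\colon L^2(\T^n)\to\cW_s$ is an isomorphism.

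We have $b_j*b_j(t)\approx h_j(|t|)$, where
$$h_j(\rho)=\rho^{-d_j}\ \textrm{ if }d_j>0,\qquad h_j(\rho)=\log(10/\rho)\ \textrm{ if }d_j=0.$$
Let $H(\theta)=\prod_jh_j(|\theta_j|)$ and $H\mu=H*\mu$. The potential $H\mu$ is integrable and lower semi-continuous. Considering separately the cases $\dist(0,I)\geq2|I|$ and $\dist(0,I)<2|I|$, we find that
\begin{equation}\label{eq:A1}
\av{h_j(|\cdot|)}{I}\lesssim\inf_{t\in3I}h_j(|t|)
\end{equation}
for every arc $I$. The same is true of any power $|t|^{-d}$, $0<d<1$. Hence
\begin{equation}\label{eq:A1pot}
\av{H\mu}{Q}\lesssim\inf_QH\mu\quad\textrm{for every rectangle }Q.
\end{equation}

We use the following facts from \cite[Ch.~2.3--2.5]{Hedberg}. For any set $E$, $C_s(E)$ is the infimum of $C_s(G)$ over open $G\supset E$. Every compact set $K$ carries an equilibrium measure $\mu_K$, which satisfies
\begin{equation}\label{eq:equil}
|\mu_K|=C_s(K),\qquad H\mu_K\lesssim1\textrm{ on }\supp\mu_K,\qquad H\mu_K\gtrsim1\textrm{ a.e. on }K.
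\end{equation}
In fact the last inequality holds outside a set of capacity zero, and such sets have measure zero because $B$ is bounded on $L^2$.

\subsection{Summation kernels}
Each $T_N$ is convolution with a product $\prod_j\kappa_{N_j}(\theta_j)$ of even kernels of mean $1$. For $T=S$ we have $\kappa_N(t)=\sin((N-\frac12)t)/\sin\frac t2$. Moreover,
\begin{equation}\label{eq:kappa}
|\kappa_N(t)|\lesssim\frac{N}{1+N|t|}\quad(T=S),\qquad0\leq\kappa_N(t)\lesssim\frac{N}{(1+N|t|)^2}\quad(T=P,A).
\end{equation}
In particular, for fixed $N$, the operator $T_N$ maps $L^2(\T^n)$ continuously into $C(\T^n)$.

\section{Convergence theorems}
Theorem~\ref{thm:conv} follows by applying the kernel method of Salem and Zygmund \cite{SalemZygmund} directly to the partial sums. In \cite{Perfekt} it was applied to the radial variation.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We have
\begin{equation}\label{eq:dom}
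|\kappa_N*b_j|\lesssim b_j,\qquad\lim_{N\to\infty}\kappa_N*b_j(t)=b_j(t),\quad t\neq0.
\end{equation}
For $T=S$ this was noted above, and for $T=P,A$ it follows from \eqref{eq:A1} for $b_j$ and \eqref{eq:kappa}. Write $f=Bg$ with $g\in L^2$, so that
$$T_Nf(\theta)=\int_{\T^n}\prod_j(\kappa_{N_j}*b_j)(\theta_j-y_j)\,g(y)\,dy.$$
By dominated convergence, $E_T(f)\subset\{B|g|=\infty\}$. This set has capacity zero, since $\varepsilon|g|$ is admissible for it for every $\varepsilon>0$. As each $T_Nf$ is continuous, $U_T(f)=\bigcap_q\bigcup_N\{|T_Nf|>q\}$ is a $G_\delta$-set, and the set where there is no limit is the $G_{\delta\sigma}$-set
\[\bigcup_{q\geq1}\,\bigcap_{L\geq1}\,\bigcup_{\min N_j,\,\min N_j'\geq L}\{|T_Nf-T_{N'}f|>1/q\}.\qedhere\]
\end{proof}

The same proof applies to Hilbert space-valued series. For the converse we also need a criterion for convergence at a given point. It is a variant of Lebesgue's test, and involves no mixed differences. Let $\cA$ be the space of Borel functions $f$ on $\T^n$ for which there is a constant $c$ such that $|f|\leq c$ and
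$$\av{|f(\cdot+\eta e_j)-f|}{I}\leq c\,(\eta/|I|)^\gamma$$
for every $j$, every arc $I$ of a coordinate circle in the direction $e_j$, and $0<\eta\leq|I|$. Let $\|f\|_\cA$ be the least such $c$. Let
$$Q_N^\lambda(x)=\{\theta\,:\,|\theta_j-x_j|\leq\lambda/N_j\textrm{ for all }j\}.$$

\begin{lemma}\label{lem:tauber}
For $f\in\cA$, $\lambda\geq1$, and all $N$ and $x$,
$$|T_Nf(x)|\lesssim\lambda^n\av{|f|}{Q_N^\lambda(x)}+\lambda^{-\gamma/2}\|f\|_\cA.$$
In particular $|T_Nf|\lesssim\|f\|_\cA$. Furthermore, $T_Nf(x)\to f(x)$ if $x$ is a strong Lebesgue point of $f$, that is, if $\av{|f-f(x)|}{Q}\to0$ as the diameter of the rectangle $Q\ni x$ tends to $0$.
\end{lemma}

\begin{proof}
In one variable, write $\kappa_N=\sum_{l\geq0}\kappa_{N,l}$, where $\kappa_{N,0}$ is the restriction of $\kappa_N$ to $|t|\leq1/N$, and $\kappa_{N,l}$ is its restriction to $2^{l-1}<N|t|\leq2^l$. By \eqref{eq:kappa}, $\|\kappa_{N,l}\|_{L^1}\lesssim1$. We claim that, for a function $g$ of one variable,
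\begin{equation}\label{eq:piece}
|\kappa_{N,l}*g(x)|\lesssim2^{-\gamma l}\|g\|_\cA.
\end{equation}
This is clear from \eqref{eq:kappa} unless $T=S$, $l\geq4$, and $a=2^{l-1}/N<\pi$. In that case let $\eta=\pi/(N-\frac12)$, so that $\eta/a\leq4\pi2^{-l}\leq1$. Define $\omega$ on $\mathbb{R}$ to be $1/\sin\frac t2$ on $[a,\min(2a,\pi)]$ and $0$ elsewhere. Its supremum and total variation are $O(1/a)$. Let $G(t)=\omega(t)g(x-t)$. Translation by $\eta$ changes the sign of $\sin((N-\frac12)t)$, and therefore
\begin{align*}
\Big|\int_{\mathbb{R}}G(t)\sin((N-\tfrac12)t)\,dt\Big|&\leq\frac12\int_{\mathbb{R}}|G(t+\eta)-G(t)|\,dt\\
&\lesssim\frac\eta a\sup|g|+\frac1a\int_a^{2a}|g(x-t-\eta)-g(x-t)|\,dt.
\end{align*}
This is $O((\eta/a)^\gamma\|g\|_\cA)$. Negative $t$ are treated in the same way, proving \eqref{eq:piece}.

In $n$ variables, the kernel of $T_N$ is the sum of the products $\prod_j\kappa_{N_j,l_j}$, $l\in\mathbb{N}^n$. Integrating first in a variable for which $l_j$ is largest, we see that each product contributes $O(2^{-\gamma\max l_j}\|f\|_\cA)$ to $T_Nf(x)$. Those with $2^{\max l_j}>\lambda$ thus contribute $O(\lambda^{-\gamma/2}\|f\|_\cA)$ in total. The sum of the others is supported in $Q_N^\lambda(0)$ and is $O(N_1\cdots N_n)$, which gives the first term. For the last statement, apply the estimate to $f-f(x)$, let $N\to\infty$, and then let $\lambda\to\infty$.
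\end{proof}

\section{Truncation of potentials}

\subsection{Energies of higher order}
For $m\geq2$ and $t^1,\ldots,t^m\in\T$, let
$$\Gamma_j(t^1,\ldots,t^m)=\sum_{a=1}^m\prod_{c\neq a}h_j(|t^a-t^c|),$$
and for a measure $\mu$ on $\T^n$, let
$$\cE_m(\mu)=\int_{(\T^n)^m}\prod_{j=1}^n\Gamma_j(y_j^1,\ldots,y_j^m)\,d\mu(y^1)\cdots d\mu(y^m).$$
For $m=2$ this is a multiple of the usual energy. In this subsection constants may depend on $m$.

\begin{proposition}\label{prop:energy}
If $C_s(E)=0$, then there is a measure $\mu$ on $\T^n$ such that $H\mu=\infty$ everywhere on $E$ and $\cE_m(\mu)<\infty$ for every $m\geq2$.
\end{proposition}

We shall dominate $\cE_m$ by a moment of a random variable, using percolation as in \cite{Lyons}. Fix $\tau\in\T^n$ and an integer $L\geq1$. In the $j$th circle, consider the half-open dyadic arcs of generations $0,\ldots,L$, rotated by $\tau_j$. Those of generation $L$ are called leaves. Let
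$$w_j(l)=2^{d_jl}\ \textrm{ if }d_j>0,\qquad w_j(l)=1+l\ \textrm{ if }d_j=0.$$
Retain each arc of generation $l\geq1$ with probability $w_j(l-1)/w_j(l)$, independently for all arcs and all $j$. A leaf \textit{survives} if all arcs of generations $1,\ldots,L$ containing it are retained. This has probability $1/w_j(L)$. Let $X_j$ be the union of the surviving leaves, $X=X_1\times\cdots\times X_n$, and
$$\xi_j=w_j(L)\chi_{X_j},\qquad Z(\mu)=\int_{\T^n}\xi_1(y_1)\cdots\xi_n(y_n)\,d\mu(y).$$
The probability space is finite, and $\|\cdot\|_m$ will denote its $L^m$-norm.

Let $\ell_j(t,t')\leq L$ be the last generation in which $t$ and $t'$ lie in the same arc. Then $\Ex\xi_j(t)=1$ and $\Ex\xi_j(t)\xi_j(t')=w_j(\ell_j(t,t'))\lesssim h_j(|t-t'|)$. Thus
\begin{equation}\label{eq:second}
\Ex Z(\mu)^2\lesssim\int H\mu\,d\mu.
\end{equation}
In the other direction, we claim that
\begin{equation}\label{eq:moment}
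\cE_m(\mu)\lesssim\sup_{\tau,L}\Ex Z(\mu)^m.
\end{equation}
Fix $j$, points $t^1,\ldots,t^m\in\T$, and an index $a$. Given the survival of the leaf of $t^a$ and of any collection of other leaves, the leaf of $t^c$ survives with probability at least $w_j(\ell_j(t^a,t^c))/w_j(L)$. Hence
$$\Ex\prod_{c=1}^m\xi_j(t^c)\geq\prod_{c\neq a}w_j(\ell_j(t^a,t^c)).$$
Let $l_c\in[0,\infty]$ be the supremum of the $l\in\mathbb{N}$ with $2^l|t^a-t^c|\leq\pi/m$, or $0$ if there are none. Then $w_j(l_c)\gtrsim h_j(|t^a-t^c|)$. The set of $\tau_j$ for which generation $l$ separates $t$ from $t'$ has normalized measure at most $2^l|t-t'|/2\pi$. So for at least half of all $\tau_j$ we have $\ell_j(t^a,t^c)\geq\min(l_c,L)$ for every $c\neq a$. Since $a$ was arbitrary,
$$\varliminf_{L\to\infty}\int_\T\Ex\prod_{c=1}^m\xi_j(t^c)\,d\tau_j\gtrsim\Gamma_j(t^1,\ldots,t^m).$$
Now \eqref{eq:moment} follows by expanding $\int\Ex Z(\mu)^m\,d\tau$, using the independence of the coordinates and Fatou's lemma.

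The case $m=2$ of the next lemma is a form of the energy estimate of Fitzsimmons and Salisbury \cite{FitzSal,Salisbury}. The left-to-right ordering of the leaves is used as in \cite{BPP}.

\begin{lemma}\label{lem:random}
If $\nu$ is a random measure carried by the random set $X$, then, uniformly in $\tau$ and $L$,
$$\|Z(\Ex\nu)\|_m\lesssim\big\||\nu|\big\|_m.$$
\end{lemma}

\begin{proof}
First let $n=1$. Write $\mu=\Ex\nu$ and $Z=Z(\mu)$. List the leaves $I_1,I_2,\ldots$ consecutively, starting at $\tau$, and let $\Omega_i$ be the event that $I_i$ survives. Let $Z_i^+$ and $Z_i^-$ be the contributions to $Z$ of the leaves with index $\geq i$ and $\leq i$, respectively.

Let $\mathcal{F}_i$ be the $\sigma$-algebra generated by the choices made for the arcs which contain one of $I_1,\ldots,I_i$. These increase with $i$, and $\Omega_i\in\mathcal{F}_i$. If one of these arcs also contains a leaf of index $\geq i$, then it contains $I_i$, and it is retained on $\Omega_i$. Thus $Z_i^+$ agrees on $\Omega_i$ with a random variable independent of $\mathcal{F}_i$. It follows that, on $\Omega_i$,
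$$\Ex[(Z_i^+)^{m-1}\mid\Omega_i]=\Ex[(Z_i^+)^{m-1}\mid\mathcal{F}_i]\leq Y^+:=\max_{i'}\Ex[Z^{m-1}\mid\mathcal{F}_{i'}].$$
Reversing the order of the leaves gives a corresponding bound $Y^-$ for $Z_i^-$. By Doob's inequality, $\|Y^\pm\|_{m/(m-1)}\leq m\|Z\|_m^{m-1}$. Since $Z\leq Z_i^++Z_i^-$, and since $\nu(I_i)=0$ outside $\Omega_i$, we obtain
\begin{align*}
\Ex Z^m&=\sum_i\mu(I_i)\Ex[Z^{m-1}\mid\Omega_i]=\Ex\sum_i\nu(I_i)\Ex[Z^{m-1}\mid\Omega_i]\\
&\leq2^{m-2}\,\Ex\big[|\nu|(Y^++Y^-)\big]\leq2^{m-1}m\,\big\||\nu|\big\|_m\|Z\|_m^{m-1}.
\end{align*}
This proves the lemma for $n=1$.

In general, let $\Ex_j$ denote expectation over the $j$th percolation only, and define
$$\nu_0=\nu,\qquad d\nu_j(y)=\xi_j(y_j)\,d(\Ex_j\nu_{j-1})(y).$$
Every $\nu_j$ is carried by $X$, and $|\nu_n|=Z(\Ex\nu)$. Freeze all percolations but the $j$th, and apply the case $n=1$ to the $j$th marginal of $\nu_{j-1}$. This gives $\Ex_j|\nu_j|^m\lesssim\Ex_j|\nu_{j-1}|^m$. Now take expectations and iterate.
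\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Let $K$ be compact and $0\leq\sigma\leq\mu_K$. By \eqref{eq:equil} and \eqref{eq:second}, $\Ex Z(\sigma)^2\leq c_0|\sigma|$, where $c_0=c_0(n,s)$. Define
$$d\nu(y)=\chi_{\{Z(\sigma)\leq2c_0\}}\prod_j\xi_j(y_j)\,d\sigma(y),\qquad\sigma'=\Ex\nu.$$
Then $0\leq\sigma'\leq\sigma$ and $|\sigma-\sigma'|\leq\Ex Z(\sigma)^2/2c_0\leq|\sigma|/2$. Also $\Ex|\nu|^m\leq(2c_0)^{m-1}|\sigma|$, so Lemma~\ref{lem:random} gives $\|Z(\sigma')\|_m\lesssim|\sigma|^{1/m}$. Let $\sigma_0=\mu_K$ and $\sigma_{i+1}=\sigma_i-\sigma_i'$. Then $\mu_K=\sum_i\sigma_i'$, and
\begin{equation}\label{eq:eqmoment}
\|Z(\mu_K)\|_m\lesssim\sum_{i\geq0}(2^{-i}|\mu_K|)^{1/m}\lesssim C_s(K)^{1/m}.
\end{equation}

Choose open sets $G_1\supset G_2\supset\cdots\supset E$ with $C_s(G_l)\leq2^{-l}$, and let
$$K_{l,i}=\{x\,:\,\dist(x,\T^n\setminus G_l)\geq1/i\},\qquad\mu_i=\sum_{l\geq1}\mu_{K_{l,i}}.$$
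Then $|\mu_i|\leq1$, and $\cE_m(\mu_i)\lesssim1$ by \eqref{eq:moment}, \eqref{eq:eqmoment}, and Minkowski's inequality. Let $\mu$ be the weak-star limit of a subsequence. By lower semi-continuity, $\cE_m(\mu)<\infty$ for every $m$.

If $\varphi\geq0$ is continuous with compact support in $G_l$, then \eqref{eq:equil} shows that $\int\varphi\,H\mu_i\,d\theta\gtrsim l\int\varphi\,d\theta$ for large $i$. The inequality passes to $\mu$, since $H*\varphi$ is continuous. Thus $H\mu\gtrsim l$ almost everywhere on $G_l$, and by \eqref{eq:A1pot} everywhere on $G_l$. Hence $H\mu=\infty$ on $E$.
\end{proof}

\subsection{The norm of a truncated potential}
In the rest of this section $\mu\neq0$ is a fixed measure with $\cE_m(\mu)<\infty$ for all $m$, and $V=H\mu$. Constants may depend on $\mu$.

If \eqref{eq:range} fails, let $K_j(z)=h_j(|1-z|)$. If \eqref{eq:range} holds, let instead
$$K_j(z)=(1-z)^{-d_j}\ \textrm{ if }d_j>0,\qquad K_j(z)=c_1+\log\frac1{1-z}\ \textrm{ if }d_j=0.$$
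Here $|\arg K_j|\leq\pi d_j/2$ in the first case, and $|\arg K_j|=O(1/c_1)$ in the second. As in \cite{Perfekt}, we fix $c_1$ so large that $\sum_j\sup|\arg K_j|<\pi/2$. With either definition,
\begin{equation}\label{eq:K}
|K_j(z)|\approx h_j(|1-z|),\qquad|\nabla K_j(z)|\lesssim|1-z|^{-d_j-1},\qquad z\in\overline{\D}\setminus\{1\},
\end{equation}
and $\mre\prod_jK_j(z_j)\approx\prod_j|K_j(z_j)|$. Let
$$F(z)=\int_{\T^n}\prod_{j=1}^nK_j(z_je^{-iy_j})\,d\mu(y),\quad z\in\D^n.$$
The same integral defines $F(\theta)$ at $z=(e^{i\theta_1},\ldots,e^{i\theta_n})$ whenever $V(\theta)<\infty$, and
$$\mre F(\theta)\approx|F(\theta)|\approx V(\theta).$$
For $R\geq1$, define $u_R=F/(R+F)$ at these points of $\T^n$, and $u_R=1$ where $V=\infty$.

\begin{lemma}\label{lem:trunc}
We have $\|u_R\|_s\lesssim1/R$. If \eqref{eq:range} holds, then $u_R\in\cD_s(\D^n)$.
\end{lemma}

\begin{proof}
We first record a trace inequality. Let $v\in C^1[\frac12,1]$, $\lambda\geq1$, and $J=[1-\frac1{2\lambda},1]$. Then $|v(1)|\leq\int_J(2\lambda|v|+|v'|)\,dr$, so the Cauchy--Schwarz inequality gives
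$$\lambda^{s_j}|v(1)|^2\lesssim\int_{1/2}^1(\lambda^2|v|^2+|v'|^2)(1-r)^{d_j}\,dr.$$
Let $g$ be smooth on $\overline{\D}^n$. Apply this in each radial variable, with $\lambda=1+|\alpha_j|$, to the $\alpha$th Fourier coefficient of $g(r_1e^{i\theta_1},\ldots,r_ne^{i\theta_n})$. By Parseval's formula,
\begin{equation}\label{eq:trace}
\|g\|_s^2\lesssim\sum_{\Sigma\subset\{1,\ldots,n\}}\int_{\D^n}|\nabla_\Sigma g|^2\prod_j(1-|z_j|)^{d_j}\,dA(z).
\end{equation}
Here $dA$ is Lebesgue measure, and $\nabla_\Sigma$ collects the derivatives of order one in each $z_j$, $j\in\Sigma$, and of order zero in the other variables.

Let $\phi(w)=w/(R+w)$ and $g_\rho(z)=\phi(F(\rho z))$, $0<\rho<1$. For $\mre w\geq0$ we have $|\phi(w)|\leq\min(1,|w|/R)$ and $|\phi^{(q)}(w)|\leq q!/R$, $q\geq1$. Note also that
\begin{equation}\label{eq:dilate}
|z-\zeta|\leq2|\rho z-\zeta|,\quad|z|\leq1=|\zeta|.
\end{equation}
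For $\beta\subset\{1,\ldots,n\}$, let
$$V_\beta(z)=\int_{\T^n}\prod_{j\in\beta}|z_j-e^{iy_j}|^{-d_j-1}\prod_{j\notin\beta}h_j(|z_j-e^{iy_j}|)\,d\mu(y).$$
Then $V_\beta\lesssim V_{\beta'}$ if $\beta\subset\beta'$. Thus the chain rule, \eqref{eq:K}, and \eqref{eq:dilate} give, for every $\Sigma$,
\begin{equation}\label{eq:chain}
|\nabla_\Sigma g_\rho|\lesssim\frac1R\sum_{\Pi}\prod_{\beta\in\Pi}V_\beta,
\end{equation}
where $\Pi$ runs through the partitions of $\{1,\ldots,n\}$.

Fix $\Pi$, and write $\prod_{\beta\in\Pi}V_\beta^2$ as an integral over $m=2\#\Pi$ copies of $\mu$. Each $j$ belongs to exactly one block of $\Pi$. So, after relabelling the points, and with $d=d_j$ and $h=h_j$, the integral in $z_j$ that arises in \eqref{eq:trace} is
$$\mathcal{I}=\int_\D(\rho_1\rho_2)^{-d-1}\prod_{c=3}^mh(\rho_c)\,(1-|z|)^d\,dA(z),\qquad\rho_c=|z-e^{it^c}|.$$
We claim that $\mathcal{I}\lesssim\Gamma_j(t^1,\ldots,t^m)$. Consider the part of $\D$ where $\rho_a$ is the smallest of the $\rho_c$, and use polar coordinates about $e^{it^a}$, with radius $r=\rho_a$. There $1-|z|\leq r$ and $\rho_c\gtrsim r+\delta_c$, where $\delta_c=|t^a-t^c|$. If $a=1$, this part contributes at most a constant times
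$$\prod_{c\geq3}h(\delta_c)\int_0^2(r+\delta_2)^{-d-1}\,dr\lesssim\prod_{c\neq1}h(\delta_c).$$
The case $a=2$ is symmetric. If $a\geq3$, the contribution is at most a constant times
$$\prod_{c\geq3,\,c\neq a}h(\delta_c)\int_0^2\frac{r^{d+1}h(r)}{(r+\delta_1)^{d+1}}\,(r+\delta_2)^{-d-1}\,dr\lesssim\prod_{c\neq a}h(\delta_c).$$
Indeed, the fraction is at most $h(\delta_1)$, since $h(r)$ decreases and $r^{d+1}h(r)$ increases on $(0,\pi]$. This proves the claim.

By \eqref{eq:trace} and \eqref{eq:chain} we conclude that $\|g_\rho\|_s^2\lesssim R^{-2}\sum_{q=1}^n\cE_{2q}(\mu)$. By \eqref{eq:dilate} and dominated convergence, $g_\rho\to u_R$ boundedly and almost everywhere on $\T^n$ as $\rho\to1$. So the Fourier coefficients converge, and the bound passes to $u_R$. Under \eqref{eq:range} every $g_\rho$ is holomorphic, which gives the last statement.
\end{proof}

\subsection{A partition of unity}
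We next examine the local behavior of $F$ and $u_R$ on the torus.

\begin{lemma}\label{lem:local}
Every $x\in\T^n$ is a strong Lebesgue point of $u_R$. Furthermore, let $I$ be an arc of a coordinate circle in the direction $e_j$, and suppose that $v=\inf_{3I}V<\infty$. Then $V$ is finite almost everywhere on the circle, and
$$\av{V}{I}\lesssim v,\qquad\av{|F(\cdot+\eta e_j)-F|}{I}\lesssim(\eta/|I|)^\gamma v,\quad0<\eta\leq|I|.$$
\end{lemma}

\begin{proof}
If $V(x)=\infty$, then $u_R$ is continuous at $x$, because $|1-u_R|\lesssim R/V$ and $V$ is lower semi-continuous. Suppose that $V(x)<\infty$, and let $\mathcal{K}(\theta)=\prod_jK_j(e^{i\theta_j})$. For a rectangle $Q\ni x$,
$$\av{|u_R-u_R(x)|}{Q}\leq\av{|F-F(x)|}{Q}\leq\int\av{|\mathcal{K}(\cdot-y)-\mathcal{K}(x-y)|}{Q}\,d\mu(y).$$
The integrand is $O(H(x-y))$ by \eqref{eq:A1}. It tends to $0$ as $Q$ shrinks whenever $H(x-y)<\infty$, hence for $\mu$-almost every $y$. So dominated convergence applies.

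The assertions about $V$ follow from \eqref{eq:A1}, applied to the whole circle and to $I$. For the last estimate it is enough to prove, for every arc $I\subset\T$, that
$$\av{|k(\cdot+\eta)-k|}{I}\lesssim(\eta/|I|)^\gamma\inf_{t\in3I}h_j(|t|),\qquad k(t)=K_j(e^{it}),$$
and then integrate against $\mu$. Let $d=d_j$ and $\delta=\dist(0,I)$. If $\delta\geq2|I|$, then $|t|\approx\delta$ on $3I$, and the left-hand side is $O(\eta\delta^{-d-1})$ by \eqref{eq:K}, which suffices. Otherwise $|t|\leq4|I|$ on $3I$, and the infimum is $\gtrsim|I|^{-d}$. The integral of $|k(t+\eta)-k(t)|$ over $|t|\leq2\eta$ is $O(\eta^{1-d})$. For $d=0$ we use here that $k(t)+\log|t|$ is bounded. The integral over the rest of $I$ is $O(\eta\int_{2\eta}^{4|I|}t^{-d-1}\,dt)$. Thus the mean is $O((\eta/|I|)^{s_j}|I|^{-d})$ if $d>0$, and $O((\eta/|I|)\log(2|I|/\eta))$ if $d=0$.
\end{proof}

Let $R_1\geq1$ and $R_{k+1}\geq2R_k$, and define $\psi_k=u_{R_k}-u_{R_{k+1}}$. This function vanishes where $V=\infty$, and elsewhere
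\begin{equation}\label{eq:psi}
|\psi_k|=\frac{(R_{k+1}-R_k)|F|}{|R_k+F||R_{k+1}+F|}\lesssim\min\Big(\frac V{R_k},1,\frac{R_{k+1}}V\Big).
\end{equation}
In particular $\sum_k|\psi_k|\lesssim1$. Let $p_k\in C^\infty(\T^n)$ be functions with $|p_k|\leq1$ and with total variation at most $2\pi$ on every coordinate circle. For a set $\Lambda$ of positive integers, let
$$f_\Lambda=\sum_{k\in\Lambda}p_k\psi_k.$$

\begin{lemma}\label{lem:sum}
Let $\gamma'=\gamma/(4n+4)$. The following hold, uniformly in $\Lambda$ and $x\in\T^n$.
\begin{enumerate}
\item[(a)] $\|f_\Lambda\|_\cA\lesssim1$.
\item[(b)] $\sup_N|T_Nf_\Lambda(x)|\lesssim\sup_{k\in\Lambda}(\cM p_k(x))^{\gamma'}$.
\item[(c)] If $\Lambda$ is finite, or if $\cM p_k(x)\to0$ as $k\to\infty$ in $\Lambda$, then $x\notin E_T(f_\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a rectangle or an arc, and suppose that $0<v<\infty$, $V\geq v$ on $Q$, and $\av{V}{Q}\lesssim v$. Then \eqref{eq:psi} and the geometric growth of $R_k$ give
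\begin{equation}\label{eq:l2}
\sum_k\av{|\psi_k|^2}{Q}^{1/2}\lesssim\sum_k\min\Big(\frac v{R_k},1,\frac{R_{k+1}}v\Big)^{1/2}\lesssim1.
\end{equation}

We already know that $f_\Lambda$ is bounded. Let $I$ and $\eta$ be as in the definition of $\cA$, let $v=\inf_{3I}V$, and write $\Delta g=g(\cdot+\eta e_j)-g$. If $v=\infty$, then $f_\Lambda=0$ on $3I$. Otherwise we use that
$$|\Delta f_\Lambda|\leq\sum_k|\Delta p_k||\psi_k|+2\sum_k|\Delta u_{R_k}|.$$
The assumptions on $p_k$ give $\av{|\Delta p_k|^2}{I}\lesssim\eta/|I|$. By the Cauchy--Schwarz inequality and \eqref{eq:l2}, the first sum has mean $O((\eta/|I|)^{1/2})$ over $I$. Almost everywhere on $I$, the second sum is at most a constant times
$$|\Delta F|\sum_k\frac{R_k}{(R_k+v)^2}\lesssim\frac{|\Delta F|}v.$$
Hence (a) follows from Lemma~\ref{lem:local}.

Let $\varepsilon=\sup_{k\in\Lambda}\cM p_k(x)\leq1$, which we may assume to be positive. For a rectangle $Q\ni x$, \eqref{eq:l2} applies with $v=\inf_QV$, by \eqref{eq:A1pot}. Since $\av{|p_k|^2}{Q}\leq\varepsilon$ for $k\in\Lambda$, we get $\cM f_\Lambda(x)\lesssim\varepsilon^{1/2}$. Now (b) follows from (a) and Lemma~\ref{lem:tauber} with $\lambda=\varepsilon^{-1/(2n+2)}$.

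For finite $\Lambda$, (c) follows from (a) and Lemmas~\ref{lem:tauber} and \ref{lem:local}. In the other case, (b) shows that the means of the tails of the series tend to $0$ at $x$, uniformly in $N$.
\end{proof}

\section{Sharpness of results}

\subsection{Prescribed sets of divergence}
We begin with $G_\delta$-sets. By the diagonal means we mean the $T_Nf$ with $N_1=\cdots=N_n$.

\begin{proposition}\label{prop:Gdelta}
Let $G$ be a $G_\delta$-set with $C_s(G)=0$. There are $f,g\in\cW_s$, belonging to $\cD_s(\D^n)$ if \eqref{eq:range} holds, such that for $T=S,P,A$,
$$E_T(f)=E_T(g)=G,\qquad\sup_{N,\theta}|T_Nf(\theta)|<\infty.$$
At every point of $G$, the diagonal means of $f$ diverge and those of $g$ are unbounded.
\end{proposition}

\begin{proof}
We may assume that $G\neq\emptyset$. Let $\mu$ be the measure given by Proposition~\ref{prop:energy} for $G$, so that $V=\infty$ on $G$. We have to choose $p_k$ and $R_k$.

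\textit{The bumps.} Write $G=\bigcap_{m\geq1}G_m$, where $\T^n\neq G_1\supset G_2\supset\cdots$ are open. Then $G_m$ is the union of the compact sets
$$G_{m,i}=\{x\,:\,2^{-i}\pi\leq\dist(x,\T^n\setminus G_m)\leq2^{1-i}\pi\},\quad i\geq1.$$
Cover $G_{m,i}$ by finitely many cubes $\{|\theta-a|\leq\delta\}$ with $a\in G_{m,i}$ and $\delta=2^{-m-2i}$. To each cube we associate the function
$$p(\theta)=\prod_{j=1}^n\frac{\delta}{1+\delta-e^{i(\theta_j-a_j)}},$$
which we call a bump of level $m$. Its spectrum lies in $\mathbb{N}^n$, and $|p|\geq2^{-n}$ on the cube. Each factor traces out once a circle in $\overline{\D}$. Thus $|p|\leq1$, and $p$ has variation at most $2\pi$ on each coordinate circle. Since $|p(\theta)|\lesssim(\delta/|\theta_j-a_j|)^{1/2}$ for every $j$, \eqref{eq:A1} gives $\cM p(x)\lesssim(\delta/|x-a|)^{1/2}$. We have $|x-a|\geq2^{-i}$ if $x\notin G_m$, and also if $x\in G_m$ and $i$ is at least some $i_0(x,m)$. Therefore
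\begin{equation}\label{eq:far}
\cM p(x)\lesssim2^{-(m+i)/2}\quad\textrm{if }x\notin G_m,\textrm{ or if }x\in G_m\textrm{ and }i\geq i_0(x,m).
\end{equation}

Assign distinct even indices $k$ to all the bumps, in such a way that the level $m(k)$ of the bump $p_k$ satisfies $m(k)\leq k$. For every unused index, in particular for odd $k$, let $p_k=0$ and $m(k)=1$.

\textit{The functions.} Multiplication by a smooth function is bounded on $\cW_s$, and $\|\psi_k\|_s\lesssim1/R_k$ by Lemma~\ref{lem:trunc}. We can therefore choose $R_k$ increasing so rapidly that
\begin{equation}\label{eq:R}
\begin{gathered}
\|p_k\psi_k\|_s\leq2^{-k},\qquad R_k^{-1/n}\sup|\nabla p_k|\leq2^{-(n+1)k},\\
\varepsilon_k:=(R_k/R_{k+1})^{1/2}\leq2^{-(n+1)(k+1)}.
\end{gathered}
\end{equation}
With $\Lambda_m=\{k\,:\,m(k)=m\}$, define
$$f=\sum_kp_k\psi_k,\qquad g=\sum_km(k)p_k\psi_k=\sum_mmf_{\Lambda_m}.$$
These series converge absolutely in $\cW_s$, so $T_N$ may be applied term by term. Under \eqref{eq:range} all terms lie in $\cD_s(\D^n)$. The means of $f$ are uniformly bounded, by Lemma~\ref{lem:sum}(b).

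\textit{Convergence outside $G$.} If $x\notin G$, then $x\notin G_m$ for all large $m$. So \eqref{eq:far} applies to all but finitely many bumps, and $\cM p_k(x)\to0$. By Lemma~\ref{lem:sum}(c), the means of $f$ and of every $f_{\Lambda_m}$ are bounded and convergent at $x$. For large $m$, \eqref{eq:far} and Lemma~\ref{lem:sum}(b) give $\sup_N|T_Nf_{\Lambda_m}(x)|\lesssim2^{-\gamma'm/2}$. Thus $\sum_mmT_Nf_{\Lambda_m}(x)$ converges uniformly in $N$, and $x\notin E_T(g)$.

\textit{Divergence on $G$.} Fix $x\in G$, and identify an integer $N$ with $(N,\ldots,N)$. We will find a scale at which only the $k$th term is visible. Let $v_k=(R_kR_{k+1})^{1/2}$. Since $V(\theta)\to\infty$ as $\theta\to x$, there is a least integer $N=N(k)\geq2^k$ for which the mean of $V$ over $Q_k:=Q_N^{2^k}(x)$ is at least $v_k$. For large $k$ we have $N(k)>2^k$, and then $\av{V}{Q_k}\leq2^nv_k$ by minimality. By \eqref{eq:A1pot},
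$$V\gtrsim v_k\textrm{ on }Q_k,\qquad\av{V}{Q}\lesssim v_k\textrm{ for every rectangle }Q\supset Q_k.$$
Since $V$ is integrable, $Q_k$ has diameter $O(R_k^{-1/n})$. We now use \eqref{eq:psi}, \eqref{eq:R}, and the estimate $|1-\psi_k|\lesssim R_k/V+V/R_{k+1}$. They give
\begin{align*}
\av{|p_l\psi_l|}{Q_k}&\lesssim R_k/v_k=\varepsilon_k\leq2^{-(n+1)k},&&l<k,\\
\av{|p_k\psi_k-p_k(x)|}{Q_k}&\lesssim\varepsilon_k+R_k^{-1/n}\sup|\nabla p_k|\lesssim2^{-(n+1)k},\\
\av{|p_l\psi_l|}{Q}&\lesssim v_k/R_l\leq\varepsilon_{l-1}\leq2^{-(n+1)l},&&l>k,\ Q\supset Q_k.
\end{align*}
The functions $p_l\psi_l$ and $p_k\psi_k-p_k(x)$ are uniformly bounded in $\cA$, by Lemma~\ref{lem:sum}(a). Apply Lemma~\ref{lem:tauber} with $N=N(k)$, taking $\lambda=2^k$ in the first two lines and $\lambda=2^l$ in the third. With Kronecker's $\delta_{kl}$, we obtain
$$|T_{N(k)}(p_l\psi_l)(x)-\delta_{kl}\,p_k(x)|\lesssim2^{-\gamma\max(k,l)/2}.$$
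Since $m(l)\leq l$, summing over $l$ yields
$$T_{N(k)}f(x)=p_k(x)+o(1),\qquad T_{N(k)}g(x)=m(k)p_k(x)+o(1),\qquad k\to\infty.$$
For odd $k$, $p_k(x)=0$. On the other hand $x\in G_m$ for every $m$, so there is a $k\in\Lambda_m$ with $|p_k(x)|\geq2^{-n}$. As $N(k)\to\infty$, the diagonal means of $f$ diverge at $x$, and those of $g$ are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $E=\bigcup_{i\geq0}Y_i$, where the $Y_i$ are $G_\delta$-sets and $Y_0=U$. The set $Y_i\setminus\bigcup_{l<i}Y_l$ is the intersection of a $G_\delta$-set and an $F_\sigma$-set. Every $F_\sigma$-set is a countable disjoint union of differences of closed sets, and these are $G_\delta$-sets. Hence $E\setminus U$ is a disjoint union of $G_\delta$-sets $E_1,E_2,\ldots$.

Let $f_i$ be the first function of Proposition~\ref{prop:Gdelta} for $E_i$, multiplied by a positive constant so that $\|f_i\|_s\leq2^{-i}$ and $|T_Nf_i|\leq2^{-i}$ for all $T$ and $N$. Let $g$ be the second function for $U$, with $g=0$ if $U=\emptyset$. Put
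$$f=g+\sum_{i\geq1}f_i.$$
The series $\sum_iT_Nf_i(x)$ is bounded by $1$ and converges uniformly in $N$ and $x$. At a point outside $E$, the means of every summand of $f$ are bounded and convergent. At a point of $E$, this is true of all summands but one. The diagonal means of that one diverge, and its means are unbounded precisely when the point lies in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s=(1,\ldots,1)$, $T=S$, and $U=\emptyset$ in Theorems~\ref{thm:conv} and \ref{thm:converse}.
\end{proof}

\subsection{The range of weights}
The simplest case of the following example is the diagonal of $\T^2$, for $s_1+s_2=1$.

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Choose a minimal set of indices for which the sum of the $d_j$ is at least $1$, and relabel it as $\{1,\ldots,q\}$. Then $q\geq2$, and by minimality
$$0\leq\delta:=d_1+\cdots+d_q-1<d_*:=\min_{j\leq q}d_j.$$
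Let $K\subset\T$ be a point if $\delta=0$, and a self-similar Cantor set of dimension $\delta$ otherwise. Then $K$ is covered by $O(r^{-\delta})$ arcs of length $r\leq1$, and it carries a probability measure $\nu$ with $\nu(I)\lesssim|I|^\delta$ for all arcs $I$. Let $E_0\subset\T^q$ and $\sigma_0$ be the images of $\T\times K$ and $d\vartheta\,d\nu(t)$ under the map
$$(\vartheta,t)\mapsto(\vartheta+t,\vartheta,\ldots,\vartheta).$$
Let $E=E_0\times\T^{n-q}$, and let $\sigma$ be the product of $\sigma_0$ and normalized Lebesgue measure.

The set $E_0$ can be partitioned into $O(2^{l(1+\delta)})$ Borel sets of diameter at most $2^{-l}$. For a probability measure $\mu$ on $E$, the Cauchy--Schwarz inequality shows that the pairs $(x,y)$ with $\max_{j\leq q}|x_j-y_j|\leq2^{-l}$ have $\mu\times\mu$-measure $\gtrsim2^{-l(1+\delta)}$. Since
$$H(\theta)\gtrsim\big(\max_{j\leq q}|\theta_j|\big)^{-1-\delta}\gtrsim\sum_{l\geq0}2^{l(1+\delta)}\chi_{\{\max_{j\leq q}|\theta_j|\leq2^{-l}\}},$$
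we get $\int H\mu\,d\mu=\infty$. By \eqref{eq:equil}, $C_s(E)=0$.

Let $S^*f=\sup_N|S_Nf|$. It is enough to prove the maximal inequality for polynomials. The general case and the convergence statement then follow by density. Suppose first that $q=n$.

For $k\in\mathbb{N}^n$, let $e(k)=\max k_j-\min k_j$. Fix $0<\varepsilon\leq d_*-\delta$ and $\beta$ such that $\varepsilon+\max d_j<\beta<1$. A rectangle $Q$ with side lengths $2\pi2^{-k_j}$ confines $t$ to an arc of length $O(2^{-\min k_j})$, and for each $t$ it confines $\vartheta$ to an arc of length $O(2^{-\max k_j})$. Since $(d,k)\leq(1+\delta)\max k_j-d_*e(k)$, we obtain
\begin{equation}\label{eq:box}
\sigma(Q)\lesssim2^{-\max k_j-\delta\min k_j}\leq2^{-(d,k)-\varepsilon e(k)}.
\end{equation}

Let $f_k$ be the part of $f$ with $2^{k_j}\leq\alpha_j+1<2^{k_j+1}$ for all $j$. Each $S_Nf_k$ is the convolution of $f_k$ with a product of geometric sums, which is $O(\prod_j2^{k_j}(1+2^{k_j}|\theta_j|)^{-1})$. As $2-\beta>1$, the Cauchy--Schwarz inequality gives
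$$S^*f_k(x)^2\lesssim\int_{\T^n}|f_k(y)|^2\prod_j\frac{2^{k_j}}{(1+2^{k_j}|x_j-y_j|)^\beta}\,dy.$$
By \eqref{eq:box} and the inequality $e(k-l)\geq e(k)-\sum_jl_j$,
\begin{align*}
\int\prod_j(1+2^{k_j}|x_j-y_j|)^{-\beta}\,d\sigma(x)&\lesssim\sum_{0\leq l_j\leq k_j}2^{-\beta\sum_jl_j}\,2^{-(d,k-l)-\varepsilon e(k-l)}\\
&\lesssim2^{-(d,k)-\varepsilon e(k)}.
\end{align*}
Consequently,
\begin{equation}\label{eq:block}
\int(S^*f_k)^2\,d\sigma\lesssim2^{-\varepsilon e(k)}\|f_k\|_s^2.
\end{equation}

Now fix $k$ with $\min k_j=0$, and let $g_m=f_{k+(m,\ldots,m)}$ and $g=\sum_{m\geq0}g_m$. If $g_M$ is the first block whose frequency range is not entirely included in $S_N$, then $S_Ng_m=0$ for all $m>M$. Thus
\begin{equation}\label{eq:split}
S^*g\leq\sup_M\Big|\sum_{m<M}g_m\Big|+\Big(\sum_m(S^*g_m)^2\Big)^{1/2}.
\end{equation}
It is here that we use analyticity. For fixed $t$, the frequencies $\ell=\sum_j\alpha_j$ of the function $\vartheta\mapsto g_m(\vartheta+t,\vartheta,\ldots,\vartheta)$ satisfy
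$$2^{e(k)+m}\leq\ell+1<n2^{e(k)+m+1}\leq2^{e(k)+m+n}.$$
As $m$ runs through a residue class modulo $n$, these intervals are disjoint and increasing. So the sums over $m<M$ in that class are partial sums of a single Fourier series in $\vartheta$. The maximal partial sum operator is bounded on $L^2(\T)$ \cite{Carleson,Hunt}. Using this and orthogonality in each class, and integrating with respect to $\nu$, we get
$$\int\sup_M\Big|\sum_{m<M}g_m\Big|^2\,d\sigma\lesssim\sum_m\int|g_m|^2\,d\sigma.$$
Since $|g_m|\leq S^*g_m$, \eqref{eq:block} and \eqref{eq:split} give $\|S^*g\|_{L^2(\sigma)}\lesssim2^{-\varepsilon\max k_j/2}\|f\|_s$. Summing over all $k$ with $\min k_j=0$ proves the maximal inequality when $q=n$.

If $q<n$, write $x=(x',x'')\in\T^q\times\T^{n-q}$ and $B''(x'')=\prod_{j>q}b_j(x_j)$. Then $f$ is the convolution in $x''$ of $B''$ with an analytic polynomial $\varphi$, and
$$\int_{\T^{n-q}}\|\varphi(\cdot,y'')\|_{(s_1,\ldots,s_q)}^2\,dy''\approx\|f\|_s^2.$$
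By \eqref{eq:dom},
$$S^*f(x',x'')\lesssim\int_{\T^{n-q}}B''(x''-y'')\,S^*[\varphi(\cdot,y'')](x')\,dy''.$$
Convolution with $B''$ is bounded on $L^2(\T^{n-q})$, so the inequality for $\sigma$ follows from the one just proved for $\sigma_0$.
\end{proof}

\end{document}
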